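\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\exc}{\mathcal{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\one\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The forward tail process and the tail measure\\ of regularly varying stochastic processes}
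\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shift-invariant tail measure on the space $\D$ of c\`adl\`ag functions is known to be determined by
its two-sided tail process. We find exactly how much of the tail process is needed, and which
distributions this part can have. On a locally compact second countable group, the restriction of the
tail process to a closed set $S$ determines the tail measure if and only if no product of elements
outside $S$ is the identity. On the line, this means that $S$ contains a half-line issued from the
origin. Our main theorem characterizes the forward tail processes of tail measures on $\D$ by one
inequality and two regularity conditions, none of which can be dropped. We also solve this problem on
ordered groups, answer a question of Soulier on the candidate extremal index, and deduce sharp
criteria for regular variation.
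\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to determine which part of the tail process of a stationary regularly varying process
suffices to recover its tail measure, and to describe all the distributions that this part can have.
We begin with what is known about these two objects.

The tail process $Y$ of a stationary process $X$, introduced in \cite{BS}, is the limit in
distribution of $x^{-1}X$ given $|X_0|>x$, and $\Theta=Y/|Y_0|$ is the spectral tail process. The
tail measure $\nu$ of \cite{OS} is the limit of $\pr(x^{-1}X\in\cdot)/\pr(|X_0|>x)$. For time series,
$Y$ determines $\nu$, and an identity called the time change formula characterizes tail processes
\cite{PS,DHS,Ja}. In continuous time, Soulier \cite[Theorem~2.3]{So} proved that a shift-invariant
tail measure on the space $\D$ of c\`adl\`ag functions is determined by its tail process and has a
spectral representation. By \cite[Corollary~2.4]{So}, the time change formula and an integrability
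condition single out the tail processes. The theory has since been extended to measurable cones
\cite{BHS}, to locally compact Abelian groups \cite{La}, to fields without c\`adl\`ag paths
\cite{Ha25} and to multihomogeneous measures \cite{Ha26}.

The time change formula relates the past of the tail process to its future, so these
characterizations require the two-sided process. For a model defined by its evolution in time, often
only the forward tail process $\{Y_t,t\geq0\}$ is available. Basrak and Segers \cite{BS} showed that
in discrete time it determines the whole tail process. On $\Z^l$, Basrak and Planini\'c \cite{BP}
proved that it is enough to know $Y$ on a set which they call encompassing, whereas Wu and
Samorodnitsky \cite{WS} found that convergence on an orthant does not imply regular variation. As for
the possible distributions, the Markov case in discrete time is treated in \cite{JS}. Hashorva and
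Novikov \cite{HN} give a one-sided characterization for non-negative fields on rooted trees, assuming
that the spectral process does not vanish at the root. We know of no characterization of general
forward tail processes, even for time series.

Section~\ref{sec:rep} settles both questions. Theorem~\ref{thm:sets} shows that, on any locally
compact second countable group, a closed set determines the tail measure if and only if it is
encompassing. Sufficiency is the argument of \cite{BS,BP}; the new part is necessity. Hence the
line in \cite[Theorem~2.3]{So} can be replaced by a half-line, and by no smaller closed set.
Theorem~\ref{thm:order} then describes the forward tail processes on ordered groups. For time series
the answer is a single inequality.

Our main result is Theorem~\ref{thm:main}. It gives a one-to-one correspondence between
shift-invariant tail measures on $\D$ and the distributions of c\`adl\`ag processes on $[0,\infty)$
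which satisfy three explicit conditions. The first is an inequality which takes the place of the time
change formula. It involves the shift along a clock that stops when the path is at zero, and the
ordinary shift would not do. The other two express local boundedness and the existence of a right
limit at the time when a path leaves zero. To construct the missing past, we adapt Kuznetsov's
construction for excessive measures \cite{Ku}. We also use the classical link between time changes
and Palm measures \cite{GH} and Mecke's inversion formula \cite{Me}, applied to tail measures in
\cite{La}. The versions that we need are proved in the text.

Soulier \cite[Section~2.4]{So} asked for an expression of the candidate extremal index $\vartheta$ in
terms of the forward spectral tail process. Theorem~\ref{thm:index} provides one, valid for all
shift-invariant tail measures on $\D$. It is a limit, and we prove that no expectation of a fixed
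functional can serve instead. The discrete time formula is in \cite{PS} and two-sided formulas are in
\cite{DH,So}. One-sided limits for related constants go back to Berman \cite{Be} and Albin \cite{Al}.

In Section~\ref{sec:rv} we show that our three conditions also characterize the forward tail
processes of stationary processes which are regularly varying in $\D$, and that the encompassing
condition is necessary in the criterion for regular variation of \cite{BP}.
Section~\ref{sec:examples} contains examples, including the independence of the three conditions. We
do not describe the possible distributions on sets which fail to determine the tail measure, and we
study path regularity on the line only.

\subsection*{Notation}
An index $\alpha>0$ and a norm $|\cdot|$ on $\R^d$ are fixed, and
$\nu_\alpha(\rmd r)=\alpha r^{-\alpha-1}\rmd r$ on $(0,\infty)$. The spaces $\D$ and $\D_+$ consist of
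the $\R^d$-valued c\`adl\`ag functions on $\R$ and on $[0,\infty)$. They are Polish for the $J_1$
topology, and their Borel $\sigma$-fields are generated by the coordinates. We write
$\sigma_ty=y(t+\cdot)$, $y^+$ for the restriction of $y$ to $[0,\infty)$, $y_K^*=\sup_{t\in K}|y_t|$,
$y^*=\sup_t|y_t|$ and $\exc_{a,b}(y)=\int_a^b\ind{|y_t|>1}\rmd t$. The Lipschitz map
$\phi_\epsilon(v)=(1-\epsilon/|v|)_+v$ on $\R^d$ vanishes for $|v|\leq\epsilon$ and satisfies
$|\phi_\epsilon(v)-v|\leq\epsilon$.

We write $\mu(f;C)=\int_Cf\,\rmd\mu$. Measures on spaces of functions do not charge the null function
$\zero$: test functions vanish at $\zero$, and mass sent to $\zero$ by a map is discarded. A measure
$\mu$ is homogeneous if $\mu(rC)=r^{-\alpha}\mu(C)$ for $r>0$. An $\alpha$-homogeneous map is a
measurable map $H$ with values in $[0,\infty]$ such that $H(\zero)=0$ and $H(ry)=r^\alpha H(y)$ for
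$r>0$. Statements of \cite{So} are numbered as in the arXiv version.

\section{One-sided representations of tail measures}
\label{sec:rep}

As in \cite[Definition~2.1]{So}, a tail measure on $\D$ is a homogeneous measure $\nu$ such that
$\nu(|y_0|>1)=1$ and $\nu(y_K^*>1)<\infty$ for all compact sets $K$. Questions about finite
dimensional distributions will be treated on a group $G$, with identity $e$ and shifts
$\sigma_ty=y(t\,\cdot)$.

\begin{definition}
A shift-invariant tail measure $\nu$ on $G$ is a family of homogeneous measures $\nu_F$ on $(\R^d)^F$,
indexed by the finite subsets of $G$ and consistent under projections, such that $\nu(|y_e|>1)=1$ and
$\nu(f\circ\sigma_t)=\nu(f)$ for all $t\in G$ and all $f\geq0$ depending on finitely many coordinates.
Here $\nu(f)=\nu_F(f)$ if $f$ depends on the coordinates in $F$. The tail process $Y$ has distribution
$\nu(\,\cdot\,;|y_e|>1)$ and the spectral tail process is $Y/|Y_e|$.
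\end{definition}

A shift-invariant tail measure on $\D$ induces one on the group $\R$ and is determined by it, since
the sets $\{|y_q|>\epsilon\}$, with $q$ and $\epsilon>0$ rational, have finite measure and cover the
non-zero paths.

To a process $\Theta$ indexed by a set $S\ni e$, with $|\Theta_e|=1$, we always associate the measure
\begin{equation}\label{eq:m}
m=\int_0^\infty\E[\delta_{r\Theta}]\,\nu_\alpha(\rmd r)\;.
\end{equation}
By homogeneity, $\Theta$ is distributed as the restriction to $S$ of the spectral tail process of
$\nu$ if and only if $m$ is the image of $\nu(\,\cdot\,;y_e\neq0)$ under restriction to $S$. If $H$ is
$\alpha$-homogeneous, then $\E[H(\Theta)]=m(H>1)$. Conversely, $m(f)=\E[H(\Theta)]$ for the
$\alpha$-homogeneous map $H(y)=\int f(ry)\nu_\alpha(\rmd r)$. Inequalities between measures of the
form \eqref{eq:m} are therefore the same as inequalities between expectations of
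$\alpha$-homogeneous maps.

\subsection{Determining sets}

We call $S\ni e$ \emph{determining} if two shift-invariant tail measures on $G$ are equal whenever
their tail processes have the same finite dimensional distributions on $S$.

\begin{theorem}\label{thm:sets}
Let $G$ be a locally compact second countable Hausdorff group and let $S$ be a closed subset
containing $e$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S$ is determining.
\item No finite product of elements of $G\setminus S$ is equal to $e$.
\item $S$ is encompassing: every non-empty finite set $F$ contains a point $t$ with $t^{-1}F\subset S$.
\end{enumerate}
The implications (ii)$\implies$(iii)$\implies$(i) hold for any subset $S\ni e$ of any group.
\end{theorem}

\begin{proof}[Proof of (ii)$\implies$(iii)]
If $F$ contains no suitable point, then for each $t\in F$ there is $t'\in F$ with $t^{-1}t'\notin S$.
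Iterating $t\mapsto t'$ leads to a cycle, and the increments along this cycle have product $e$.
\end{proof}

\begin{proof}[Proof of (iii)$\implies$(i)]
Repeated use of (iii) orders any finite set as $F=\{t_1,\dots,t_n\}$ with $t_i^{-1}t_k\in S$ for
$i\leq k$. Call a function $f$ on $(\R^d)^n$ \emph{flat} if it is bounded and Lipschitz, $f(0)=0$, and
for some $\epsilon>0$ its value does not change when a coordinate of norm at most $\epsilon$ is
replaced by $0$. If $g$ is bounded, Lipschitz and null near $0$, then
$g(\phi_\epsilon(z_1),\dots,\phi_\epsilon(z_n))$ is flat and tends to $g$ as $\epsilon\to0$. By
dominated convergence, flat functions determine the measures which are finite away from $0$.

A flat function is the sum of the functions
\begin{equation}\label{eq:fi}
f_i(z_i,\dots,z_n)=f(0,\dots,0,z_i,\dots,z_n)-f(0,\dots,0,z_{i+1},\dots,z_n)\;,\quad 1\leq i\leq n\;,
\end{equation}
and $f_i$ vanishes if $|z_i|\leq\epsilon$. Shifting the $i$-th term by $t_i$ gives
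\begin{equation}\label{eq:telescope}
\nu_F(f)=\sum_{i=1}^n m\big(f_i(y_e,y_{t_i^{-1}t_{i+1}},\dots,y_{t_i^{-1}t_n})\big)\;,
\end{equation}
where $m$ depends only on the tail process on $S$.
\end{proof}

\begin{proof}[Proof of (i)$\implies$(ii)]
Suppose that $s_1\cdots s_n=e$ with all $s_j\notin S$ and $n$ minimal. Then $n\geq2$ and the points
$t_j=s_1\cdots s_j$ are distinct. We index them by $I=\Z/n\Z$, so that $t_j^{-1}t_{j+1}\notin S$ for
all $j\in I$. Since $S$ is closed, the $t_j$ have disjoint compact neighborhoods $V_j$ such that
$V_j^{-1}V_{j+1}\cap S=\emptyset$. Choose continuous functions $\varphi_j:G\to[0,1]$, null outside
$V_j$, with $\varphi_j(t_j)=1$. For $J\subset I$ put $q_J=\sum_{j\in J}\varphi_j$. If $d>1$, these
functions are understood to be multiplied by a fixed unit vector. With $\rho$ a right Haar measure and
$c>0$, define for $p=0,1$
\begin{equation}\label{eq:parity}
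\nu^p=c\int_0^\infty\int_G\ \sum_{|J|\equiv p\ (\mathrm{mod}\ 2)}\delta_{r\sigma_gq_J}\;
\rho(\rmd g)\,\nu_\alpha(\rmd r)\;.
\end{equation}
These measures are homogeneous, and they are shift-invariant because $\sigma_t\sigma_g=\sigma_{gt}$.
Also, $\nu^p(y_K^*>1)<\infty$ for compact $K$.

Let $f$ depend only on the coordinates in $S$ and vanish when $y_e=0$. For all $r$ and $g$,
\begin{equation}\label{eq:toggle}
\sum_{|J|\text{ even}}f(r\sigma_gq_J)=\sum_{|J|\text{ odd}}f(r\sigma_gq_J)\;.
\end{equation}
Indeed, both sums vanish if $g$ belongs to no $V_j$. If $g\in V_j$, then $gS$ does not meet $V_{j+1}$.
Adding $j+1$ to $J$, or removing it, then changes the parity of $|J|$ but not the restriction of
$\sigma_gq_J$ to $S$. By \eqref{eq:toggle}, the same constant $c$ normalizes $\nu^0$ and $\nu^1$, and
their tail processes have the same distribution on $S$.

To see that $\nu^0\neq\nu^1$, put $w(g)=\min_jq_I(gt_j)$, and let $B_g$ be the set of $k\in I$ such that
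$V_k$ contains one of the points $gt_j$. Then $\min_jq_J(gt_j)=w(g)\ind{B_g\subset J}$. Since
$\sum_J(-1)^{n-|J|}\ind{B\subset J}=\ind{B=I}$, we get
\[
\Big|\nu^0\big(\min_j|y_{t_j}|>1\big)-\nu^1\big(\min_j|y_{t_j}|>1\big)\Big|
=c\int_Gw(g)^\alpha\ind{B_g=I}\,\rho(\rmd g)\;.
\]
The integrand is positive near $g=e$, so the two measures differ.
\end{proof}

The counterexamples \eqref{eq:parity} are mixed moving averages with finitely many continuous,
compactly supported shapes. Thus smaller sets do not become sufficient if one assumes continuous paths
or a finite range of dependence.

\begin{corollary}\label{cor:sets}
Let $S$ contain the origin.
\begin{enumerate}[(a)]
\item A closed set $S\subset\R^l$ is determining if and only if it contains a half-space
$\{t:\langle a,t\rangle\geq0\}$ with $a\neq0$.
\item A set $S\subset\Z^l$ is determining if and only if it contains $\{t:t\succeq0\}$ for some
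translation invariant total order.
\item The tail process on $S\subset\R$ determines the shift-invariant tail measures on $\D$ if and only
if the closure of $S$ contains $[0,\infty)$ or $(-\infty,0]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions in (a) and (b) imply statement (ii) of Theorem~\ref{thm:sets}. Conversely, assume that
the complement $U$ of $S$ is non-empty and that no sum of its elements vanishes.

(a) Suppose that $\sum p_iu_i=0$ with $p_i>0$ and $u_i\in U$. If the $p_i'$ are rational and close to
the $p_i$, then $p_iu_i/p_i'\in U$ because $U$ is open, and clearing denominators yields a vanishing
sum. Hence the open convex hull of $U$ does not contain $0$, and it lies in some
$\{\langle a,t\rangle<0\}$.

(b) Let $\Sigma\supset U$ be maximal among the semigroups which do not contain $0$. If $t\neq0$ and
neither $t$ nor $-t$ is in $\Sigma$, maximality gives $s+kt=0=s'-k't$ with $s,s'\in\Sigma$ and
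$k,k'\geq1$. Then $k's+ks'=0$, which is impossible. So $\Sigma$ is the set of negative elements of a
translation invariant total order.

(c) A c\`adl\`ag path has countably many jumps. By Fubini's theorem and shift-invariance, $\nu$-almost
every path is continuous at any given time, so the tail process on $S$ determines the tail process on
its closure. Now apply (a), noting that for $G=\R$ the measures \eqref{eq:parity} are tail measures on
$\D$.
\end{proof}

\subsection{Ordered groups}

Corollary~\ref{cor:sets} leads us to look for the possible distributions on the non-negative cone of
an order. We first leave aside the regularity of paths.

\begin{theorem}\label{thm:order}
Let $G$ be a group with a left-invariant total order, $S=\{t:t\succeq e\}$, and let $\Theta$ be a
process indexed by $S$ with $|\Theta_e|=1$. Then $\Theta$ is the restriction of the spectral tail
process of a shift-invariant tail measure on $G$, necessarily unique, if and only if
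\begin{equation}\label{eq:order}
\sum_{j=1}^n\E\Big[H(\sigma_{t_j^{-1}}\Theta)\,\ind{\Theta_{t_j^{-1}t_k}=0\text{ for }j<k\leq n}\Big]
\leq\E[H(\Theta)]
\end{equation}
for all $t_1\prec\dots\prec t_n\prec e$ and all $\alpha$-homogeneous maps $H$ which depend on finitely
many coordinates in $S$ and vanish on $\{y_e=0\}$.

For $G=\Z$, let $\tau=\inf\{k\geq1:\Theta_k\neq0\}$. The condition then reduces to
$\E[H(\sigma_\tau\Theta);\tau<\infty]\leq\E[H(\Theta)]$ for all such $H$.
\end{theorem}

\begin{proof}
The set $S$ is encompassing, whence uniqueness. If $\nu$ exists, the right-hand side of
\eqref{eq:order} is $\nu(H>1)$ and the $j$-th term on the left is
$\nu(H>1,\,y_{t_j}\neq0,\,y_{t_k}=0\text{ for }j<k\leq n)$. These events are disjoint, so
\eqref{eq:order} holds.

Conversely, fix $F=\{t_1\prec\dots\prec t_n\}$. Let $m_i$ be the image of $m$ under
$y\mapsto(z_k)_{k\geq i}=(y_{t_i^{-1}t_k})_{k\geq i}$. For $j<i$, let $m_{j,i}$ be the image under
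$z\mapsto(z_k)_{k\geq i}$ of $m_j$ restricted to $\{z_{j+1}=\dots=z_{i-1}=0,\,z_i\neq0\}$. Applied to the
points $t_i^{-1}t_j$, $j<i$, condition \eqref{eq:order} says that
\[
\pi_i=m_i-\sum_{j<i}m_{j,i}
\]
is a non-negative measure. It is homogeneous and carried by $\{z_i\neq0\}$. Let $\nu_F$ be the sum over
$i$ of the images of $\pi_i$ under $z\mapsto(0,\dots,0,z_i,\dots,z_n)$.

We claim that for each $i$, the image of $\nu_F(\,\cdot\,;z_i\neq0)$ under $z\mapsto(z_k)_{k\geq i}$ is
$m_i$. Split $\{z_i\neq0\}$ according to the last $j<i$ such that $z_j\neq0$. By induction on $i$, the
index $j$ contributes $m_{j,i}$, and the event that there is no such index contributes $\pi_i$. This
proves the claim. By the decomposition \eqref{eq:fi}, the claimed property characterizes $\nu_F$. It is
preserved by projections and by left translations of $F$, so the $\nu_F$ form a shift-invariant tail
measure. The case $t_1=e$, $i=1$ identifies its spectral tail process on $S$.

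For $G=\Z$ it suffices to construct $\nu_F$ for intervals $F$. This uses \eqref{eq:order} only for the
points $-n,\dots,-1$, and then the left-hand side is $\E[H(\sigma_\tau\Theta);\tau\leq n]$.
\end{proof}

\subsection{Forward representation on $\D$}

In continuous time there is no next non-zero value. We use instead the time spent away from zero as a
clock. For $y\in\D_+$ and $u\geq0$, put
\begin{equation}\label{eq:clock}
L_t(y)=\int_0^t\ind{y_s\neq0}\,\rmd s\;,\qquad T_u(y)=\inf\{t:L_t(y)>u\}\;.
\end{equation}
Define $\Gamma_uy=\sigma_{T_u}y$ if $L_\infty(y)>u$, and $\Gamma_uy=\zero$ otherwise. Then
$\Gamma_u\Gamma_v=\Gamma_{u+v}$, and $\Gamma_uy\neq\zero$ if and only if $L_\infty(y)>u$. If $y$ never
returns from zero, $\Gamma_u$ acts as the ordinary shift. Put also
$\omega_h(y)=\sup_{0\leq t\leq h}|y_t-y_0|$.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a random element of $\D_+$ with $|\Theta_0|=1$. Let $Y=R\Theta$, where $R$ is
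independent of $\Theta$ and $\pr(R>r)=r^{-\alpha}$ for $r\geq1$. Then $\Theta$ is the forward spectral
tail process of a shift-invariant tail measure on $\D$ if and only if the following three conditions
hold:
\begin{gather}
\E[H(\Gamma_u\Theta)]\leq\E[H(\Theta)]\quad\text{for all $u>0$ and all $\alpha$-homogeneous $H$ on $\D_+$}\;,
\tag{F1}\label{F1}\\
\sup_{u>0}\frac1u\int_0^1\pr\big(\exc_{0,s}(Y)\leq u\big)\,\rmd s<\infty\;,\tag{F2}\label{F2}\\
\lim_{h\downarrow0}\limsup_{u\downarrow0}\frac1u\,
\E\big[\omega_h(\Theta)^\alpha-\omega_h(\Gamma_u\Theta)^\alpha\big]=0\;.\tag{F3}\label{F3}
\end{gather}
The tail measure is then unique.
\end{theorem}

The proof will show that \eqref{F1} and \eqref{F2} make both terms in \eqref{F3} integrable. Thus
\eqref{F3} is automatic when \eqref{F1} is an equality. We write $m\Gamma_u$ for the image of $m$ under
$\Gamma_u$, so that \eqref{F1} reads $m\Gamma_u\leq m$.

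We first show that \eqref{F1} alone produces a measure on a slightly larger space. For
$y:\R\to\R^d$, let $\beta(y)=\inf\{t:y_t\neq0\}$. Let $\D'$ be the set of functions $y$ which are
c\`adl\`ag on $(\beta,\infty)$ and such that, if $\beta$ is finite, $y_\beta$ is the right limit at
$\beta$ when this limit exists, and $0$ otherwise. We give $\D'$ the $\sigma$-field generated by the
coordinates. For every $t$, $y_t$ is the limit of $y_q$ along the rationals $q\downarrow t$ if this
limit exists, and $0$ otherwise. Hence $(t,y)\mapsto\sigma_ty$ is measurable. Set
$\mathrm{osc}(y)=\limsup_{s,t\downarrow\beta}|y_s-y_t|$ if $\beta$ is finite and $\mathrm{osc}(y)=0$
otherwise. Then $\D=\{y\in\D':\mathrm{osc}(y)=0\}$.

We extend \eqref{eq:clock} to $y\in\D'$ and to real $t$ and $u$, with $L_t\leq0$ for $t<0$, and call
$A=-L_{-\infty}\in[0,\infty]$ the \emph{age} of $y$. For $-A<u<L_\infty$, the time $T_u$ is finite and
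larger than $\beta$, and $L_{T_u}=u$. Moreover $T_u\downarrow\beta$ as $u\downarrow-A$, and $T_0=0$ if
$y_0\neq0$. We will use the elementary identities
\begin{equation}\label{eq:timechange}
\int_\R g(t)\ind{y_t\neq0}\,\rmd t=\int_{-A}^{L_\infty}g(T_u)\,\rmd u\;,\qquad
T_v(\sigma_{T_u}y)=T_{u+v}(y)-T_u(y)\;.
\end{equation}
If $T_0(y)=0$ and $0\leq u<A$, let $W_u(y)=(\sigma_{T_{-u}}y)^+\in\D_+$. This is the future of $y$ seen
from $u$ units of clock time in the past.

\begin{proposition}\label{prop:extension}
Condition \eqref{F1} holds if and only if there is a shift-invariant homogeneous measure $\nu$ on $\D'$
such that $m$ is the image of $\hat m=\nu(\,\cdot\,;y_0\neq0)$ under $y\mapsto y^+$. This measure is
unique, and for all $u\geq0$ and measurable $f\geq0$ on $\D_+$,
\begin{equation}\label{eq:past}
\hat m(f(W_u);A>u)=m(f;L_\infty>u)\;.
\end{equation}
\end{proposition}

\begin{proof}
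Any such $\nu$ is finite on the sets $\{|y_q|>\epsilon\}$, hence $\sigma$-finite and determined by its
finite dimensional projections. Since $[0,\infty)$ is encompassing, uniqueness follows from
Theorem~\ref{thm:sets}.

\paragraph{Necessity.}
Shift-invariance of $\nu$ gives Mecke's identity: for measurable $g\geq0$,
\begin{equation}\label{eq:mecke}
\hat m\Big(\int_\R g(y,t)\ind{y_t\neq0}\,\rmd t\Big)
=\hat m\Big(\int_\R g(\sigma_ty,-t)\ind{y_t\neq0}\,\rmd t\Big)\;.
\end{equation}
Take $g(y,t)=f((\sigma_ty)^+)\psi(L_t(y))\ind{t>0}$ with $f,\psi\geq0$. Then
$g(\sigma_ty,-t)=f(y^+)\psi(-L_t(y))\ind{t<0}$, and \eqref{eq:timechange} yields
\[
\int_0^\infty\psi(u)\,m(f\circ\Gamma_u)\,\rmd u=\hat m\Big(f(y^+)\int_0^A\psi(u)\,\rmd u\Big)
\leq m(f)\int_0^\infty\psi(u)\,\rmd u\;.
\]
Thus, if $m(f)<\infty$, then $m(f\circ\Gamma_u)\leq m(f)$ for almost every $u$. Apply this to the
indicators of $\{y\neq\zero,y_0=0\}$ and of $C\cap\{|y_0|>1/k\}$, with $k\geq1$ and $C$ in a countable
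generating algebra. The monotone class theorem gives $m\Gamma_u\leq m$ for almost every $u>0$. The set
of these $u$ is stable under addition, so it is all of $(0,\infty)$.

\paragraph{Sufficiency.} Assume that $m\Gamma_u\leq m$ for all $u>0$. We proceed in five steps.

\smallskip\noindent\emph{Step 1: $m\Gamma_h\uparrow m$ as $h\downarrow0$.}
By the semigroup property, $m\Gamma_h$ increases to a measure $m'\leq m$. If $|y_0|>\epsilon$, then
$T_h=h$ and $|y_h|>\epsilon$ for small $h$. Fatou's lemma gives
$m'(|y_0|>\epsilon)\geq m(|y_0|>\epsilon)=\epsilon^{-\alpha}$ for every $\epsilon>0$, so $m'=m$.

\smallskip\noindent\emph{Step 2: a measure on sequences of past states.}
Let $0=u_0<\dots<u_n$ be rational. We claim that there is exactly one measure on the vectors
$(w_{u_0},\dots,w_{u_n})\in\D_+^{n+1}$ such that
\begin{enumerate}[(a)]
\item almost everywhere, $w_0\neq\zero$, and $w_{u_i}=\Gamma_{u_j-u_i}w_{u_j}$ whenever $i<j$ and
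$w_{u_j}\neq\zero$;
\item for each $j$, the image of this measure under $w_{u_j}$ is $m(\,\cdot\,;L_\infty>u_j)$.
\end{enumerate}
Under (a), the non-zero entries are those with index at most some $k$, and the vector is a function of
$k$ and $w_{u_k}$. By (b), on the event where $k$ is the last non-zero index, the image under $w_{u_k}$
must be
\[
\pi_k=(m-m\Gamma_{u_{k+1}-u_k})(\,\cdot\,;L_\infty>u_k)\quad\text{if }k<n\;,\qquad
\pi_n=m(\,\cdot\,;L_\infty>u_n)\;.
\]
The differences are taken on the sets $\{|y_0|>\epsilon\}$, where $m$ is finite. This proves
uniqueness. By \eqref{F1} the $\pi_k$ are non-negative, so they do define a measure which satisfies
(a). It satisfies (b) because, for $j\leq k<n$,
\[
\pi_k\Gamma_{u_k-u_j}=(m\Gamma_{u_k-u_j}-m\Gamma_{u_{k+1}-u_j})(\,\cdot\,;L_\infty>u_j)\;,
\]
and $\pi_n\Gamma_{u_n-u_j}=m\Gamma_{u_n-u_j}(\,\cdot\,;L_\infty>u_j)$, so that the sum over $k\geq j$
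telescopes.

By uniqueness, these measures are homogeneous and consistent. Kolmogorov's theorem, applied on each
set $\{|w_0(0)|>\epsilon\}$, gives a homogeneous measure $M$ on the families $(w_v)$ indexed by the
non-negative rationals, which satisfies (a) and (b).

\smallskip\noindent\emph{Step 3: pasting.}
By (b), $M$-almost everywhere, $w_v\neq\zero$ implies $w_v(0)\neq0$ and $L_\infty(w_v)>v$. For each $v$
such that $w_v\neq\zero$, set
\[
y_t=w_v\big(t+T_v(w_v)\big)\;,\qquad t\geq-T_v(w_v)\;.
\]
These definitions are compatible, by (a) and \eqref{eq:timechange}. Put $y=0$ to the left of the union
of these half-lines, and follow the convention of $\D'$ at its endpoint. Then $y\in\D'$, $y^+=w_0$ and
$A(y)=\sup\{v:w_v\neq\zero\}$. If $w_v\neq\zero$ and $0\leq u<v$, then $W_u(y)=\Gamma_{v-u}w_v$.

Let $\hat m$ be the image of $M$ under $w\mapsto y$. It is homogeneous, and its image under
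$y\mapsto y^+$ is $m$. For real $u\geq0$ and rational $v>u$, (b) gives
\[
M\big(f(W_u(y));w_v\neq\zero\big)=m(f\circ\Gamma_{v-u};L_\infty>v)=m\Gamma_{v-u}(f;L_\infty>u)\;.
\]
As $v\downarrow u$, the sets $\{w_v\neq\zero\}$ increase to $\{A>u\}$, and Step 1 yields \eqref{eq:past}.
The case $u=0$ shows that $A>0$ $\hat m$-almost everywhere.

\smallskip\noindent\emph{Step 4: $\hat m$ satisfies \eqref{eq:mecke}.}
Fix $u>0$, and let $\mu$ be the image of $\hat m(\,\cdot\,;L_\infty>u)$ under $y\mapsto\sigma_{T_u}y$. We
claim that $\mu=\hat m(\,\cdot\,;A>u)$. Both measures are carried by $\Omega_u=\{T_0=0,A>u\}$. The sets
$\{A>v,W_v\in C\}$, with $v>u$ and $C$ Borel, form a $\pi$-system on $\Omega_u$, because
$W_v=\Gamma_{v'-v}W_{v'}$ for $v<v'<A$. They generate the $\sigma$-field of $\Omega_u$, because $y$ is
recovered from the $W_v$ by the pasting of Step 3. For $v>u$ we have
\[
A(\sigma_{T_u}y)=A(y)+u\;,\quad W_v(\sigma_{T_u}y)=W_{v-u}(y)\;,\quad
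L_\infty(W_{v-u}(y))=L_\infty(y)+v-u\;.
\]
Applying \eqref{eq:past} at $v-u$ and then at $v$, we obtain
\begin{align*}
\mu(f(W_v);A>v)&=\hat m\big(f(W_{v-u});A>v-u,\ L_\infty(W_{v-u})>v\big)\\
&=m(f;L_\infty>v)=\hat m(f(W_v);A>v)\;.
\end{align*}
So the two measures agree on the $\pi$-system. Countably many of its members of finite measure cover
$\Omega_u$, namely those with $v$ rational and $C=\{|y_0|>1/k\}$ or $C=\{y_0=0\}$. The claim follows.

If $y_0\neq0$ and $y'=\sigma_{T_u}y$, then $T_{-u}(y')=-T_u(y)$. The claim and \eqref{eq:timechange}
therefore give
\begin{align*}
\hat m\Big(\int_0^\infty g(y,t)\ind{y_t\neq0}\,\rmd t\Big)
&=\int_0^\infty\hat m\big(g(y,T_u);L_\infty>u\big)\,\rmd u\\
&=\int_0^\infty\hat m\big(g(\sigma_{T_{-u}}y,-T_{-u});A>u\big)\,\rmd u\\
&=\hat m\Big(\int_{-\infty}^0g(\sigma_ty,-t)\ind{y_t\neq0}\,\rmd t\Big)\;.
\end{align*}
Replacing $g(y,t)$ by $g(\sigma_ty,-t)$ gives the other half of \eqref{eq:mecke}.

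\smallskip\noindent\emph{Step 5: inversion.}
For $y\neq\zero$, put $p(y,t)=\rme^{-|t|}\big/\int\rme^{-|s|}\ind{y_s\neq0}\rmd s$, so that
$\int p(y,t)\ind{y_t\neq0}\rmd t=1$. Define
\[
\nu(f)=\hat m\Big(\int_\R f(\sigma_{-t}y)\,p(\sigma_{-t}y,t)\,\rmd t\Big)\;.
\]
This measure is homogeneous, since $p(ry,t)=p(y,t)$. For $s\in\R$, the change of variable $r=s-t$ and
\eqref{eq:mecke} give
\begin{align*}
\nu(f\circ\sigma_s;y_s\neq0)
&=\hat m\Big(\int_\R f(\sigma_ry)\,p(\sigma_{r-s}y,s-r)\ind{y_r\neq0}\,\rmd r\Big)\\
&=\hat m\Big(f(y)\int_\R p(\sigma_{-s}y,s+r)\ind{y_r\neq0}\,\rmd r\Big)=\hat m(f)\;.
\end{align*}
Taking $s=0$ shows that $\nu(\,\cdot\,;y_0\neq0)=\hat m$. Since $s$ is arbitrary, $\nu$ and all its shifts
agree on each set $\{y_q\neq0\}$. These sets, with $q$ rational, cover $\D'\setminus\{\zero\}$, so $\nu$
is shift-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
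By Proposition~\ref{prop:extension}, \eqref{F1} is necessary. Assume that it holds, and let $\nu$ be the
measure on $\D'$ given by the proposition. It remains to decide when $\nu$ is a tail measure on $\D$.

\paragraph{Local boundedness.}
For every path, $\int_0^1\ind{|y_t|>1,\,\exc_{t,1}(y)\leq u}\rmd t=u\wedge\exc_{0,1}(y)$. Integrating and
using shift-invariance,
\[
\frac1u\int_0^1\pr(\exc_{0,s}(Y)\leq u)\,\rmd s=\nu\big(1\wedge(\exc_{0,1}/u)\big)\;.
\]
As $u\downarrow0$, this increases to $\nu(\exc_{0,1}>0)=\nu(y^*_{[0,1)}>1)$. Hence \eqref{F2} holds if
and only if $\nu(y_K^*>\epsilon)<\infty$ for all compact $K$ and all $\epsilon>0$. We assume this from
now on, and prove that \eqref{F3} holds if and only if $\nu(\mathrm{osc}>0)=0$.

\paragraph{Right limits.}
Let $\Delta(u,h)$ be the expectation in \eqref{F3}. We have
$m\Gamma_u(\omega_h>1)\leq m(\omega_h>1)\leq\nu(y^*_{[0,h]}>1/2)<\infty$. Since $y^+=\Gamma_uW_u$ on
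$\{y_0\neq0,A>u\}$, formula \eqref{eq:past} gives $m\Gamma_u(f)=\hat m(f(y^+);A>u)$. Consequently
\[
\Delta(u,h)=\nu\big(\omega_h(y)>1,\ y_0\neq0,\ A\leq u\big)\;.
\]
On the shift-invariant set $\mathcal A=\{y\neq\zero,A<\infty\}$, put $\ell=A+L_\infty$ and
$\tau_v=T_{v-A}$ for $0<v<\ell$. Then $\tau_v(\sigma_ty)=\tau_v(y)-t$, the age of $\sigma_{\tau_v}y$ is
$v$, and $\tau_v\downarrow\beta$ as $v\downarrow0$. Let $\eta$ be the measure of Lemma~\ref{lem:anchor}
for the anchor $\tau_{(1\wedge\ell)/2}$. That lemma and \eqref{eq:timechange} give
\begin{equation}\label{eq:Delta}
\frac{\Delta(u,h)}u=\eta\Big(\frac1u\int_0^{u\wedge\ell}\ind{\omega_h(\sigma_{\tau_v}y)>1}\,\rmd v\Big)\;.
\end{equation}
The lemma also gives, for every $\epsilon>0$,
\[
\eta\big(\mathrm{Leb}\{t:y^*_{[t,t+1]}>\epsilon\}\big)\leq\nu(y^*_{[0,1]}>\epsilon)<\infty\;.
\]
This Lebesgue measure is at least $1$ if $y^*>\epsilon$, and it is infinite if
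$\{t:|y_t|>\epsilon\}$ is unbounded. So $\eta(y^*>\epsilon)<\infty$, and $\eta$-almost every path tends
to zero at $\pm\infty$.

Suppose that $\nu(\mathrm{osc}>0)=0$. The integrand in \eqref{eq:Delta} is at most $\ind{y^*>1/2}$, which is
$\eta$-integrable. If $\beta=-\infty$, then $\omega_h(\sigma_{\tau_v}y)\to0$ as $v\downarrow0$. Otherwise
$[\tau_v,\tau_v+h]\subset[\beta,\beta+2h]$ for small $v$. The reverse Fatou lemma yields
\[
\limsup_{u\downarrow0}\frac{\Delta(u,h)}u
\leq\eta\Big(\beta>-\infty,\ \sup_{s,t\in[\beta,\beta+2h]}|y_s-y_t|>1\Big)\;.
\]
These sets have finite measure and, by right-continuity at $\beta$, decrease to a null set as
$h\downarrow0$. Thus \eqref{F3} holds.

Conversely, if $\mathrm{osc}(y)>2$ and $h>0$, there are $s,t\in(\beta,\beta+h)$ with $|y_s-y_t|>2$. For
small $v$ both points lie in $[\tau_v,\tau_v+h]$, so $\omega_h(\sigma_{\tau_v}y)>1$. By Fatou's lemma,
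$\liminf_{u\downarrow0}\Delta(u,h)/u\geq\eta(\mathrm{osc}>2)$ for every $h$. Hence \eqref{F3} implies
$\eta(\mathrm{osc}>2)=0$. The set $\{\mathrm{osc}>2\}$ is shift-invariant and contained in $\mathcal A$,
so it is $\nu$-null by Lemma~\ref{lem:anchor}. By homogeneity, $\nu(\mathrm{osc}>0)=0$.
\end{proof}

Formulas \eqref{eq:telescope} and \eqref{eq:past} recover the tail measure and the two-sided tail
process from the forward process. A spectral process is then given by the construction in
\cite[Theorem~2.3]{So}.

\subsection{Identities}

Let $\nu$ be a shift-invariant tail measure on $\D$, with two-sided tail process $Y$ and spectral tail
process $\Theta$. Its candidate extremal index is $\vartheta=\E[1/\exc_{-\infty,\infty}(Y)]$. By
\cite[Lemma~2.5]{So},
\begin{equation}\label{eq:theta}
\vartheta=\lim_{T\to\infty}T^{-1}\nu(y^*_{[0,T]}>1)<\infty\;.
\end{equation}

\begin{theorem}\label{thm:index}
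For every shift-invariant tail measure on $\D$, with the convention $\infty-\infty=0$,
\begin{equation}\label{eq:index}
\vartheta=\lim_{u\downarrow0}\frac1u\,\E\Big[\sup_{t\geq0}|\Theta_t|^\alpha-\sup_{t\geq u}|\Theta_t|^\alpha\Big]\;.
\end{equation}
The limit cannot be avoided: there is no measurable $\Phi:\D_+\to\R$ such that $\Phi(\Theta^+)$ is
integrable with mean $\vartheta$ for all these measures. Nor can the half-line be reduced: if a closed
set $S\ni0$ contains neither $[0,\infty)$ nor $(-\infty,0]$, the tail process on $S$ does not determine
$\vartheta$.
\end{theorem}

\begin{proof}
Let $\lambda(y)=\sup\{t:|y_t|>1\}$. By right-continuity, $y^*_{[u,\infty)}>1$ if and only if $\lambda>u$.
Put $b_n=\nu(y^*_{[0,n)}>1)$. By shift-invariance,
\[
b_{n+1}-b_n=\nu\big(y^*_{[0,1)}>1\geq y^*_{[1,n+1)}\big)\ \downarrow\ \nu(0<\lambda\leq1)\;.
\]
Ces\`aro's theorem and \eqref{eq:theta} give $\vartheta=\nu(0<\lambda\leq1)$. This is the total mass of
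the measure $\eta$ of Lemma~\ref{lem:anchor} for the anchor $\lambda$ on $\{\lambda\in\R\}$. The
expectation in \eqref{eq:index} equals
\[
\nu(y_0\neq0,\ 0<\lambda\leq u)=\eta\Big(\int_0^u\ind{y_{\lambda-s}\neq0}\,\rmd s\Big)\;.
\]
The set $\{t:|y_t|>1\}$ does not contain its supremum, so the left limit of $y$ at $\lambda$ has norm at
least $1$. The inner integral therefore equals $u$ for small $u$, and \eqref{eq:index} follows by
bounded convergence.

For the second statement, take the moving average with shape $\one_{[0,a)}$, times a unit vector if
$d>1$. It has $\vartheta=1/a$ and $\Theta^+=\one_{[0,\zeta)}$, with $\zeta$ uniform on $(0,a)$. We would
get $\int_0^a\Phi(\one_{[0,s)})\,\rmd s=1$ for every $a>0$, which is impossible as $a\to0$.

For the last statement, take the measures \eqref{eq:parity}. Each non-empty set $J$ contributes $c$ to
$\nu^p(0<\lambda\leq1)$, so their candidate extremal indices are $c(2^{n-1}-1)$ and $c2^{n-1}$.
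\end{proof}

Other cluster functionals can be handled with the semigroup $\Gamma_u$. Suppose that $\nu$-almost every
path tends to zero at $\pm\infty$. By \cite[Theorem~2.9]{So}, there is a random element $Q$ of $\D$ with
$Q^*=1$ such that
\begin{equation}\label{eq:mma}
\nu=\vartheta\int_\R\int_0^\infty\E[\delta_{r\sigma_tQ}]\,\nu_\alpha(\rmd r)\,\rmd t\;.
\end{equation}
Below, elements of $\D_+$ are extended by zero to negative times.

\begin{proposition}
Assume \eqref{eq:mma} and let $H$ be a shift-invariant $\alpha$-homogeneous map on $\D$. Suppose that,
almost surely, $H(Q)<\infty$ and $t\mapsto H(Q\one_{[t,\infty)})$ is non-increasing, with limit $H(Q)$ as
$t\downarrow\beta(Q)$ and limit $0$ as $t\to\infty$. Then
\[
\frac1u\,\E\big[H(\Theta^+)-H(\Gamma_u\Theta^+)\big]\ \uparrow\ \vartheta\,\E[H(Q)]\qquad\text{as }u\downarrow0\;.
\]
\end{proposition}

\begin{proof}
Let $A$, $L$ and $T$ refer to the path $Q$. Put $h(v)=H(Q\one_{[T_v,\infty)})$ for $-A<v<L_\infty$ and
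$h(v)=0$ for $v\geq L_\infty$. By \eqref{eq:mma} and \eqref{eq:timechange},
\[
\E\big[H(\Theta^+)-H(\Gamma_u\Theta^+)\big]=\vartheta\,\E\Big[\int_{-A}^{L_\infty}\{h(v)-h(v+u)\}\,\rmd v\Big]\;.
\]
For $0<x<H(Q)$, the set $\{v>-A:h(v)>x\}$ is an interval, bounded on the right, of length
$\ell_x\in(0,\infty]$. The inner integral is therefore $\int_0^{H(Q)}(u\wedge\ell_x)\,\rmd x$. Divide by
$u$ and apply monotone convergence.
\end{proof}

This applies to $H(y)=\|y\|_p^\alpha$, $0<p\leq\infty$, whenever $\|Q\|_p$ is almost surely finite.

\section{Regular variation}
\label{sec:rv}

A stationary process $X$ with paths in $\D$ is regularly varying in $\D$ with tail measure $\nu$ if
$\pr(x^{-1}X\in\cdot)/\pr(|X_0|>x)$ converges vaguely to $\nu$, the bounded sets being those separated
from $\zero$. The limit is then a shift-invariant tail measure on $\D$; see \cite[Section~3]{So}. In
discrete time, every shift-invariant tail measure arises from a stationary process \cite{DHS,Ja}. In
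continuous time, \cite[Section~4]{So} obtains this for non-negative paths and for certain measures with
$\alpha<2$. No such restriction is needed.

\begin{theorem}\label{thm:realization}
Every shift-invariant tail measure on $\D$ is the tail measure of a stationary process which is
regularly varying in $\D$. Hence a random element $\Theta$ of $\D_+$ with $|\Theta_0|=1$ is the forward
spectral tail process of such a process if and only if \eqref{F1}, \eqref{F2} and \eqref{F3} hold.
\end{theorem}

\begin{proof}
Let $X$ be the process of Lemma~\ref{lem:poisson} with $\Lambda=\nu$. By shift-invariance we can take
$C_{[-a,a]}=O(a)$. Let $d_{J_1}$ be the metric of \cite[Appendix~B]{So}, which satisfies
$d_{J_1}(y,z)\leq(y-z)^*_{[-a,a]}+\rme^{-a}$ for all $a>0$. Let $f$ be bounded and Lipschitz for
$d_{J_1}$, with support separated from $\zero$. The lemma applies with $K=[-a,a]$ for large $a$, a fixed
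$\epsilon$, and $\kappa=O(\rme^{-a})$. Letting $a\to\infty$ gives $x^\alpha\E[f(X/x)]\to\nu(f)$. Such
functions characterize vague convergence \cite[Proposition~A.2]{So}. The lemma with $K=\{0\}$ gives
$x^\alpha\pr(|X_0|>x)\to1$. This proves the first statement, and the second follows from
Theorem~\ref{thm:main}.
\end{proof}

Now let $X$ be a stationary process indexed by a group $G$, such that $\pr(|X_e|>x)$ is regularly
varying with index $-\alpha$. We say that $X$ \emph{has a tail process on $S$} if the finite dimensional
distributions of $\{X_t/x,t\in S\}$ given $|X_e|>x$ converge weakly. We say that $X$ is finite
dimensional regularly varying if, for each finite $F\subset G$, the measures
\[
\mu_{F,x}=\pr\big((X_t/x)_{t\in F}\in\cdot\big)\big/\pr(|X_e|>x)
\]
converge vaguely away from $0$.

\begin{theorem}\label{thm:rv}
Let $G$ and $S$ be as in Theorem~\ref{thm:sets}. The set $S$ is encompassing if and only if every
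stationary process which has a tail process on $S$ is finite dimensional regularly varying.
\end{theorem}

\begin{proof}
The direct implication is proved as in \cite{BS,BP}. Order $F$ as in the proof of
Theorem~\ref{thm:sets} and let $f$ be flat. By stationarity and \eqref{eq:fi},
\[
\mu_{F,x}(f)=\frac{\pr(|X_e|>\epsilon x)}{\pr(|X_e|>x)}\sum_{i=1}^n
\E\Big[f_i\big((X_{t_i^{-1}t_k}/x)_{k\geq i}\big)\Bigm||X_e|>\epsilon x\Big]\;,
\]
and this converges. Moreover $\limsup_x\mu_{F,x}(\max_k|z_k|>r)\leq nr^{-\alpha}$ for all $r>0$. So every
sequence $x\to\infty$ has a vaguely convergent subsequence. All the limits agree on flat functions,
hence are equal.

Suppose that $S$ is not encompassing. Let $p(r)$ be the parity of $k$ for $k!\leq r<(k+1)!$, $k\geq1$, and
$p(r)=0$ for $r<1$. Define $\Lambda$ by \eqref{eq:parity} with $p(r)$ in place of $p$. It is
shift-invariant and $\Lambda\leq\nu^0+\nu^1$, so Lemma~\ref{lem:poisson} provides a stationary process
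$X$ with continuous paths. If $f$ is a bounded Lipschitz function of finitely many coordinates and
vanishes near $0$, the lemma with $\kappa=0$ gives
\begin{equation}\label{eq:oscillate}
x^\alpha\E[f(X/x)]=c\int_0^\infty\int_G\ \sum_{|J|\equiv p(rx)}f(r\sigma_gq_J)\;\rho(\rmd g)\,\nu_\alpha(\rmd r)+o(1)\;.
\end{equation}
If $f$ depends only on coordinates in $S$ and vanishes for small $|y_e|$, the main term is $\nu^0(f)$ for
every $x$, by \eqref{eq:toggle}. Hence $\pr(|X_e|>x)\sim x^{-\alpha}$ and $X$ has a tail process on $S$.

On the other hand, put $x_k=k!\sqrt k$. For fixed $r$ and large $k$, $p(rx_k)$ is the parity of $k$. By
dominated convergence, \eqref{eq:oscillate} tends to $\nu^0(f)$ along $x_{2k}$ and to $\nu^1(f)$ along
$x_{2k+1}$, for every $f$. Since $\nu^0\neq\nu^1$, the process $X$ is not finite dimensional regularly
varying.
\end{proof}

In particular, in the criterion for regular variation in $\D$ of \cite[Theorem~3.2]{So}, the finite
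dimensional hypothesis can be checked on the forward tail process alone.

\section{Examples}
\label{sec:examples}

We take $d=1$ throughout. The first two examples show that the conditions of Theorem~\ref{thm:main} can
be checked directly.

\subsection{Shot noise and L\'evy models}

\begin{example}
Let $\Theta=\one_{[0,\zeta)}$ with $\zeta\in(0,\infty]$. Condition \eqref{F1} says that
$\pr(\zeta-u\in C)\leq\pr(\zeta\in C)$ for all $u>0$ and Borel sets $C\subset(0,\infty]$. This means that
the distribution of $\zeta$ has a non-increasing density $g$ on $(0,\infty)$. For $u\leq1$, the integral
in \eqref{F2} is $u+(1-u)\pr(\zeta\leq u)$, so \eqref{F2} holds if and only if $g(0+)<\infty$. The upper
limit in \eqref{F3} is then $g(0+)-g(h+)$, which tends to zero. Thus $\Theta$ is a forward spectral tail
process exactly when $g$ exists, is non-increasing and is bounded. By \eqref{eq:index},
$\vartheta=g(0+)$. The shot noise of \cite[Section~4.3.2]{So}, with durations $\eta_0$, has
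$g(s)=\pr(\eta_0>s)/\E[\eta_0]$.
\end{example}

\begin{example}
Let $\Theta=\rme^\xi$, where $\xi$ is a L\'evy process, possibly sent to $-\infty$ at an independent
exponential time. Write $\E[\Theta_t^\alpha]=\rme^{-\kappa t}$. By independence of increments,
$\E[H(\Gamma_u\Theta)]=\rme^{-\kappa u}\E[H(\Theta)]$, so \eqref{F1} holds if and only if $\kappa\geq0$.
Assume this. The strong Markov property gives
\[
\pr\Big(\sup_{t\leq1}\xi_t>x+b\Big)\,\pr\Big(\inf_{t\leq1}\xi_t>-b\Big)\leq\pr(\xi_1>x)\;,
\]
whence $M=\E[\sup_{t\leq1}\Theta_t^\alpha]<\infty$. Fix $n$, and put
$M_j=\E[\max_{0\leq k\leq j}\Theta_{k/n}^\alpha]$ and $M_{-1}=0$. Decomposing according to the last
exceedance, the measure of Proposition~\ref{prop:extension} satisfies
\[
\nu\Big(\max_{0\leq k<n}|y_{k/n}|>1\Big)=\sum_{j=0}^{n-1}\big(M_j-\rme^{-\kappa/n}M_{j-1}\big)\leq(1+\kappa)M\;.
\]
Letting $n\to\infty$ gives $\nu(y^*_{[0,1)}>1)<\infty$, that is, \eqref{F2}. The upper limit in \eqref{F3}
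is $\kappa\E[\omega_h(\Theta)^\alpha]$, which tends to zero by dominated convergence. So $\Theta$ is a
forward spectral tail process if and only if $\kappa\geq0$. If $\kappa>0$, then
$\E[\sup_{t\geq0}\Theta_t^\alpha]\leq M\sum_{k\geq0}\rme^{-\kappa k}<\infty$, and \eqref{eq:index} gives
$\vartheta=\kappa\,\E[\sup_{t\geq0}\rme^{\alpha\xi_t}]$. Two-sided constructions of such models, by
exponential tilting, are given in \cite{EK}.
\end{example}

\subsection{Independence of the conditions}

In each of the following examples exactly one of \eqref{F1}, \eqref{F2} and \eqref{F3} fails. The variable
$U$ is uniform on $[0,1)$ and independent of everything else.

\begin{example}
Let $q_0=\one_{[0,1)}$, $q_1=q_0+\one_{[2,3)}$, $q_2=q_0+\one_{[4,5)}$, and $\Theta=(\sigma_Uq_J)^+$ with $J$
uniform on $\{0,1,2\}$. Condition \eqref{F2} holds because $\exc_{0,s}(Y)\geq s\wedge(1-U)$. The
expectation in \eqref{F3} is zero for $u+h<1$. The support of $\Gamma_1\Theta$ is a single non-empty
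interval with probability $2/3$, while that of $\Theta$ is so with probability $1/3$. Hence \eqref{F1}
fails.

However, the inequality for the ordinary shift,
$\E[H(\sigma_u\Theta);\Theta_u\neq0]\leq\E[H(\Theta)]$, holds for all $u>0$ and all $H$. For $u<1$, the
shift only moves the origin within the first interval. For $u\geq1$, at most one value of $J$ allows
$\Theta_u\neq0$, and its contribution is bounded by that of $J=0$ to the right-hand side. So the time
change in \eqref{F1} cannot be removed.
\end{example}

\begin{example}
Let $V$ be uniform on $(0,1)$ and $\Theta_t=\ind{(t+UV)\bmod1<V}$. The map $\Gamma_u$ replaces the phase
$UV$ by $(UV+u)\bmod V$, so $\Gamma_u\Theta$ is distributed as $\Theta$. Thus \eqref{F1} and \eqref{F3} hold.
If $s\leq1/2$ and $V\leq1/2$, then $\exc_{0,s}(Y)\leq(1-U)V$. For $u<1/2$, the integral in \eqref{F2} is
therefore at least $(u/2)\log(1/(2u))$, and \eqref{F2} fails.
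\end{example}

\begin{example}
Let $q_t=\{2+\sin(1/t)\}\one_{(0,1)}(t)$, an element of $\D'\setminus\D$. Let $V$ have density $cq^\alpha$
and put $\Theta=(\sigma_Vq)^+/q_V$. This is the forward process of the shift-invariant measure
$\nu=c\iint\delta_{r\sigma_tq}\,\nu_\alpha(\rmd r)\,\rmd t$ on $\D'$, and $\nu(y^*_{[0,1]}>1)<\infty$. So
\eqref{F1} and \eqref{F2} hold. Since $\nu$ is not carried by $\D$, \eqref{F3} fails.
\end{example}

\appendix

\section{A lemma on anchors}

\begin{lemma}\label{lem:anchor}
Let $\nu$ be a $\sigma$-finite shift-invariant measure on $\D'$ and $\mathcal A$ a shift-invariant measurable
set. Let $\mathcal I:\mathcal A\to\R$ be an anchor, that is, a measurable map with
$\mathcal I(\sigma_ty)=\mathcal I(y)-t$. Let $\eta$ be the restriction of $\nu$ to
$\{y\in\mathcal A:0<\mathcal I(y)\leq1\}$. Then, for all measurable $f\geq0$,
\[
\nu(f;\mathcal A)=\eta\Big(\int_\R f(\sigma_ty)\,\rmd t\Big)\;.
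\]
\end{lemma}

\begin{proof}
By shift-invariance, the right-hand side is $\int_\R\nu(f;\mathcal A,\,0<\mathcal I+t\leq1)\,\rmd t$. Integrate
first in $t$.
\end{proof}

\section{A lemma for Poisson sums}

The next lemma is a version of the principle of a single large jump. The space $\mathsf F$ is either $\D$ or
the space of continuous $\R^d$-valued functions on a locally compact second countable Hausdorff group.

\begin{lemma}\label{lem:poisson}
Let $\Lambda$ be a $\sigma$-finite shift-invariant measure on $\mathsf F$ such that
$\Lambda(y_K^*>x)\leq C_Kx^{-\alpha}$ for all $x>0$ and compact sets $K$. Let $\{y^{(i)}\}$ be a Poisson point
process with mean measure $\Lambda$. Then $X_t=\sum_i\phi_1(y_t^{(i)})$ defines a stationary process with paths
in $\mathsf F$. Let $f$ be bounded and measurable, with $f(y)=0$ if $y_K^*\leq\epsilon$, and
$|f(y)-f(z)|\leq b\,(y-z)_K^*+\kappa$ for all $y,z$. Then
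\[
\limsup_{x\to\infty}x^\alpha\big|\E[f(X/x)]-\Lambda(f(\cdot/x))\big|\leq\kappa\,C_K(2/\epsilon)^\alpha\;.
\]
\end{lemma}

\begin{proof}
Only the points with $y_K^*>1$ contribute to $X$ on $K$, and their number $N$ is Poisson. This proves the
first statement. Among these points, let $Z$ be one with the largest value of $y_K^*$, and let $R_2$ be the
second largest value. Set $Z=\zero$ if $N=0$ and $R_2=0$ if $N\leq1$. Then $(X-Z)_K^*\leq1+NR_2$.

Given $N$, the points are independent, so $\pr(R_2>r\mid N)\leq CN^2r^{-2\alpha}$ for some constant $C$ and all
$r>0$. Since $N$ has finite moments, $\pr(1+NR_2>\delta x)=O(x^{-2\alpha})$ for each fixed
$\delta\in(0,\epsilon/2)$. Outside this event, $f(X/x)$ and $f(Z/x)$ differ by at most $b\delta+\kappa$, and both
vanish unless $Z_K^*>\epsilon x/2$. Hence
\[
\E|f(X/x)-f(Z/x)|\leq(b\delta+\kappa)\,C_K(\epsilon x/2)^{-\alpha}+O(x^{-2\alpha})\;.
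\]
For $x>1/\epsilon$, let $N_x$ be the number of points with $y_K^*>\epsilon x$. Then
$f(Z/x)=\sum_if(y^{(i)}/x)$ unless $N_x\geq2$, so
\[
\big|\E[f(Z/x)]-\Lambda(f(\cdot/x))\big|\leq\sup|f|\;\E[N_x(N_x-1)]=O(x^{-2\alpha})\;.
\]
Combine the two bounds and let $\delta\to0$.
\end{proof}

\end{document}
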